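# The weak Stratonovich integral for fractional Brownian motion: the exact class of integrands, along arbitrary partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a fractional Brownian motion with Hurst parameter $1/6$. Nourdin, Réveillac and Swanson proved that the trapezoidal sums for $\int g(B)\,dB$ converge in law when $g$ is smooth and the partitions are uniform. We determine exactly when convergence holds. For any Borel function $g$ and any deterministic partitions with mesh tending to zero, the sums are tight if and only if $g$ agrees almost everywhere with a function in $W^{2,2}_{\rm loc}$. In that case we identify all their functional limits. For locally bounded $g$, we prove the corresponding theorem for every symmetric quadrature rule at its critical Hurst parameter.

## 1. Introduction and results

### Setting

Let $\nu$ be a probability measure on $[0,1]$, invariant under $u\mapsto1-u$ and different from Lebesgue measure. By symmetry, the first moment at which the two measures differ has even order $2\ell\ge2$. Put
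$$q=2\ell+1,\qquad H=\frac1{2q},\qquad k_\nu=\frac1{(2\ell)!}\Big(\int u^{2\ell}\,\nu(du)-\frac1{2\ell+1}\Big)\ne0 .$$
The trapezoidal rule, with mass $1/2$ at $0$ and at $1$, has $\ell=1$, $H=1/6$ and $k_\nu=1/12$. Simpson's rule has $\ell=2$ and $H=1/10$.

Let $B$ be a fractional Brownian motion with this Hurst parameter $H$. A *partition* $\pi$ is a deterministic sequence $0=t_0<t_1<\cdots$ tending to infinity. Write
$$J_j=[t_{j-1},t_j],\qquad \delta_j=t_j-t_{j-1},\qquad |\pi|=\sup_j\delta_j,\qquad \Delta_j=B_{t_j}-B_{t_{j-1}}.$$

Call $g:\mathbb R\to\mathbb R$ *admissible* if it is Borel and locally bounded. For the trapezoidal rule, call every Borel $g$ admissible. Define
$$A_g(a,b)=(b-a)\int g(a+u(b-a))\,\nu(du),$$
$$S^\pi_t(g)=\sum_{t_j\le t}A_g(B_{t_{j-1}},B_{t_j}),\qquad V^\pi_t=\sum_{t_j\le t}\Delta_j^q .$$
For a sequence $(\pi_n)$ we write $S^n$, $V^n$, and $v_n(t)=E(V^n_t)^2$.

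### Previous results

The following results concern the uniform partitions $t_j=j/n$.

* Nourdin, Réveillac and Swanson [NRS] treated the trapezoidal rule with $g\in C^\infty$. They proved that, jointly with $B$ and $V^n$,
$$S^n_t(g)\Longrightarrow\int_0^{B_t}g(x)\,dx+\frac{\kappa}{12}\int_0^tg''(B_s)\,dW_s .$$
Here $W$ is a Brownian motion independent of $B$, and $\kappa^2\approx5.391$.
* Harnett and Nualart treated other Gaussian processes [HN1] and Simpson's rule [HN2].
* Binotto, Nourdin and Nualart [BNN] treated every $\nu$, for $g\in C^{20\ell+4}$ under growth conditions.
* Harnett, Jaramillo and Nualart [HJN] lowered the requirement to $g\in C^{8\ell+1}$, which is $C^9$ for the trapezoidal rule. They also allowed a class of self-similar Gaussian processes. This is the weakest hypothesis I know for general $\nu$.

The related weighted limit theorems of [NZ] and [LT] also require smoothness, or a controlled expansion, of the weight. For $H>1/6$, Matsuda and Perkowski [MP] proved convergence of Stratonovich sums under low regularity, with $C^2_b$ always sufficient. Their result excludes the critical value.

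At the critical value I know of no earlier characterization of the integrands, and of no result for general partitions.

### New results

**Theorem 1.** *Let $(\pi_n)$ be any sequence of partitions with $|\pi_n|\to0$.*

**(a)** *Every subsequence of $(v_n)$ has a further subsequence that converges pointwise. Every limit $v$ satisfies $v(0)=0$ and*
$$q!\,(1-2^{1-q})(t-s)\le v(t)-v(s)\le C_q(t-s),\qquad s\le t .$$

**(b)** *Suppose $v_n\to v$ pointwise. Let $M$ be a continuous centered Gaussian process, independent of $B$, with $EM_sM_t=v(s\wedge t)$. For $g\in W^{2\ell,2}_{\rm loc}(\mathbb R)$ set*
$$\mathcal S_t(g)=\int_0^{B_t}g(x)\,dx+k_\nu\int_0^tg^{(2\ell)}(B_s)\,dM_s .$$
*Then for all $g_1,\dots,g_m\in W^{2\ell,2}_{\rm loc}$,*
$$\big(B,V^n,S^n(g_1),\dots,S^n(g_m)\big)\Longrightarrow\big(B,M,\mathcal S(g_1),\dots,\mathcal S(g_m)\big)$$
*in the Skorohod space $D_{\mathbb R^{m+2}}[0,\infty)$.*

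**(c)** *Conversely, let $g$ be admissible. If the random variables $S^n_T(g)$ are tight for a single $T>0$, then $g$ agrees almost everywhere with a function in $W^{2\ell,2}_{\rm loc}$.*

Changing $g$ on a null set changes $S^n(g)$, almost surely, by at most a fixed multiple of $|B_{t_1}|$, which tends to zero. Indeed, all evaluation points other than $B_0$ have densities. We therefore do not distinguish functions that agree almost everywhere.

**Corollary 2.** *Let $|\pi_n|\to0$, and let $g$ be admissible and not a polynomial of degree less than $2\ell$. Then $(B,S^n(g))$ converges in law in $D_{\mathbb R^2}[0,\infty)$ if and only if $g\in W^{2\ell,2}_{\rm loc}$ and $(v_n)$ converges pointwise.*

For uniform partitions $v_n$ converges, with $v(t)=\kappa^2t$ when $H=1/6$. Thus **the theorem of [NRS] holds precisely for $g\in W^{2,2}_{\rm loc}$**. For example, for $g(x)=|x|^\alpha$ with $\alpha>0$, it holds exactly when $\alpha>3/2$. Section 7 shows that $v$ does depend on the partitions.

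Part (b) rests on the following inequality, whose constant is the same for all partitions. Throughout, $\|f\|$ is the norm of $L^2(\mathbb R)$ and $\|X\|_p$ is the norm of $L^p(\Omega)$.

**Theorem 3.** *Let $g\in W^{2\ell,2}_{\rm loc}$ with $g^{(2\ell)}\in L^2(\mathbb R)$. For $1\le p<\infty$, every partition $\pi$, and all $s<t$ in $\pi$,*
$$\Big\|\max_{r\in\pi\cap[s,t]}\Big|S^\pi_r(g)-S^\pi_s(g)-\int_{B_s}^{B_r}g(x)\,dx\Big|\,\Big\|_p\le C_{p,\nu}\,\|g^{(2\ell)}\|\,(t-s)^{(1-H)/2}.$$

The proofs in [NRS, BNN, HJN] integrate by parts, which differentiates $g^{(2\ell)}$. We use instead the fact that the quadrature error changes sign when the endpoints of an interval are exchanged, and we compare the Gaussian densities before and after the exchange. For (c), we resample $B$ near the endpoints of selected intervals, which turns the sum into a quadratic polynomial in independent signs.

Several ingredients are classical. These include the Fourier proof of local nondeterminism [Pi], symmetrization by resampling, and the freezing of weights on large blocks as in [BNN]. Moment bounds organized by gaps between times are familiar from additive functionals; see [HNX].

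### Quoted results

1. **Móricz [Mo].** Suppose $E|\sum_{i<j\le k}X_j|^p\le(\sum_{i<j\le k}a_j)^\alpha$ for all $0\le i<k\le N$, with $a_j\ge0$, $p\ge1$ and $\alpha>1$. Then $E\max_{k\le N}|\sum_{j\le k}X_j|^p\le C_{p,\alpha}(\sum_{j\le N}a_j)^\alpha$.
2. **Nualart–Peccati and Peccati–Tudor [NP, PT].** Consider vectors of multiple Wiener integrals of fixed orders. If their covariance matrices converge and all nontrivial contractions of each kernel with itself tend to zero, they converge in law to a Gaussian vector.
3. **Bonami [OD, Section 9.1].** A polynomial $S$ of degree at most two in independent uniform signs satisfies $ES^4\le81(ES^2)^2$.

The positive constants $c,C$ below never depend on the partition.

## 2. Preliminaries

### 2.1. The quadrature error

The Peano kernel
$$K(w)=\int_0^1\frac{(u-w)_+^{2\ell-1}}{(2\ell-1)!}\,(\nu(du)-du)$$
is bounded, and $\int_0^1K=k_\nu$. For $f\in L^2_{\rm loc}$ put
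$$F_f(a,b)=(b-a)^q\int_0^1f(a+w(b-a))K(w)\,dw .$$
If $g^{(2\ell)}=f$, Taylor's formula with integral remainder for $u\mapsto g(a+u(b-a))$ gives
$$A_g(a,b)=\int_a^bg(x)\,dx+F_f(a,b).\tag{1}$$
Since $\nu$ is symmetric, (1) shows that $F_f(b,a)=-F_f(a,b)$. By Cauchy–Schwarz,
$$F_f(a,b)^2\le C|b-a|^{2q}\int_0^1f(a+w(b-a))^2dw\le C\|f\|^2|b-a|^{2q-1}.\tag{2}$$
Set $R^\pi_t(f)=\sum_{t_j\le t}F_f(B_{t_{j-1}},B_{t_j})$. Note that $R^\pi(1)=k_\nu V^\pi$.

### 2.2. Gaussian estimates

For $\psi\in W^{1,2}(\mathbb R)$ let
$$[\psi]^2=\iint\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{2+2H}}\,dx\,dy=c\int|k|^{1+2H}|\hat\psi(k)|^2dk .$$
Hölder's inequality gives $[\psi]\le C\|\psi\|^{1/2-H}\|\psi'\|^{1/2+H}$. The tent function $\tau_{x,d}(r)=(1-|r-x|/d)_+$ has $[\tau_{x,d}]=Cd^{-H}$.

For a finite combination $X=\sum c_jB_{r_j}$, put $\langle X,\psi\rangle=\sum c_j(\psi(r_j)-\psi(0))$. The spectral representation of $B$ gives
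$$EX^2=c\int\Big|\sum c_j(e^{ikr_j}-1)\Big|^2|k|^{-1-2H}dk .$$
Fourier inversion and Cauchy–Schwarz therefore yield
$$|\langle X,\psi\rangle|\le C[\psi]\,\|X\|_2 .\tag{3}$$

For an interval $J=[s,t]\subset[0,\infty)$ of length $\delta>0$ and a nonempty set $U$, define
$$\xi_J=\frac{B_t-B_s}{\delta^H},\qquad\beta_J=\frac{B_s+B_t}2,\qquad\varepsilon(J,U)=\Big(\frac{\delta}{\delta+\operatorname{dist}(J,U)}\Big)^{1-H}.$$

**Lemma 4.**

(i) *Let $0\le r<s\le t$ with $t-s\le s-r$. Every convex combination $X$ of $B_s$ and $B_t$ satisfies $\operatorname{Var}(X\mid B_u,\,u\le r)\ge c(s-r)^{2H}$.*

(ii) *For any intervals $I,J$, we have $|E\xi_I\xi_J|\le C\varepsilon(I,J)\varepsilon(J,I)$.*

(iii) *Let $U\subset[0,\infty)$ be finite and contain $0$. If $X$ is a linear combination of $\beta_J$ and $(B_r)_{r\in U}$, then $|E\xi_JX|\le C\varepsilon(J,U)\|X\|_2$.*

*Proof.* (i) The tent with center $(s+t)/2$ and radius $s-r$ vanishes on $[0,r]$ and is at least $1/2$ at $s$ and $t$. Apply (3) to $X$ minus an arbitrary linear combination of the $B_u$ with $u\le r$.

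(ii) Assume $\delta=|J|\le\eta=|I|$, and put $d=\operatorname{dist}(I,J)$. The case $d<\delta$ is trivial. Otherwise,
$$|E\xi_I\xi_J|=H(1-2H)(\delta\eta)^{-H}\int_I\int_J|x-y|^{2H-2}dx\,dy .$$
For $d\ge\eta$ this is at most $C(\delta\eta/d^2)^{1-H}$. For $\delta\le d<\eta$ it is at most $C\delta^{1-H}\eta^{-H}d^{2H-1}\le C(\delta/d)^{1-H}$, while $\varepsilon(I,J)\ge1/2$.

(iii) We may assume $d=\operatorname{dist}(J,U)\ge\delta$. We have $E\xi_JB_r=\phi(r)-\phi(0)$, where
$$\phi(r)=\tfrac12\delta^{-H}\big(|r-s|^{2H}-|r-t|^{2H}\big).$$
With $\varrho=\operatorname{dist}(r,J)$, the mean value theorem gives
$$|\phi(r)|\le C\delta^{1-H}\varrho^{2H-1},\qquad|\phi'(r)|\le C\delta^{1-H}\varrho^{2H-2}.$$
Let $\psi=\chi\phi$, where $\chi=0$ for $\varrho\le d/2$, $\chi=1$ for $\varrho\ge d$, and $\chi$ is linear in between. Then $\psi=\phi$ on $U$, and $\psi(s)+\psi(t)=0=\phi(s)+\phi(t)$. Hence $E\xi_JX=\langle X,\psi\rangle$.

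Since $H<1/4$, we have $\|\psi\|\le C\delta^{1-H}d^{2H-1/2}$ and $\|\psi'\|\le C\delta^{1-H}d^{2H-3/2}$. Thus $[\psi]\le C(\delta/d)^{1-H}$, and (3) finishes the proof. ∎

### 2.3. Sums over a partition

Fix a partition, and write $\xi_j=\xi_{J_j}$ and
$$d_j(r)=\delta_j+\operatorname{dist}(J_j,r),\qquad\varepsilon_j(r)=\varepsilon(J_j,\{r\}),$$
$$\varepsilon_{j|i}=\varepsilon(J_j,J_i),\qquad\omega_{ij}=\varepsilon_{i|j}\varepsilon_{j|i}.$$
Note that $\varepsilon_{j|i}\le\varepsilon_j(t_{i-1})+\varepsilon_j(t_i)$.

**Lemma 5.** *Let all indices range over a block of consecutive partition intervals of total length $L$. Put $\lambda_j=\sum_i\sqrt{\delta_i\delta_j}\,\omega_{ij}$. For every $r\in\mathbb R$,*
$$\sum_j\delta_j^\gamma\,\varepsilon_j(r)\le CL^\gamma\qquad(H\le\gamma\le1/2),\tag{4}$$
$$\sum_j\lambda_j\le CL,\tag{5}$$
$$\sum_j\lambda_j\,d_j(r)^{-H}\le CL^{1-H}.\tag{6}$$

*Proof.* For $x\in J_j$ we have $|x-r|\le d_j(r)$. Since $\gamma\ge H$,
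$$\delta_j^\gamma\varepsilon_j(r)\le\delta_j\,d_j(r)^{\gamma-1}\le\int_{J_j}|x-r|^{\gamma-1}dx.\tag{7}$$
Summing gives (4).

In (5), the diagonal terms contribute $L$. By symmetry, it suffices to consider $j\ne i$ with $\delta_j\le\delta_i$. For $x\in J_j$, put $\varrho(x)=\operatorname{dist}(x,J_i)$. Then $\varrho(x)\le\delta_j+\operatorname{dist}(J_i,J_j)$, so
$$\sqrt{\delta_i\delta_j}\,\omega_{ij}\le\int_{J_j}\Big(\frac{\delta_i}{\varrho(x)}\Big)^{1-H}\min\Big\{1,\Big(\frac{\delta_i}{\varrho(x)}\Big)^{1-H}\Big\}dx .$$
The same integral over $\mathbb R\setminus J_i$ equals $C\delta_i$. This proves (5).

For (6), fix $x>0$. Let $[a,b]$ be the union of the intervals of the block contained in $[r-x,r+x]$, if there are any. It contains every $J_j$ with $d_j(r)\le x$. We estimate $\sum_{J_j\subset[a,b]}\lambda_j$.

Pairs with $J_i\subset[a,b]$ contribute at most $C(b-a)$, by (5). If $J_i$ lies to the right of $b$, then $\omega_{ij}\le\varepsilon_i(b)\varepsilon_j(b)$. By (4) with $\gamma=1/2$, these pairs contribute at most $C\sqrt{L(b-a)}$. The same holds to the left of $a$. Therefore
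$$\sum_{j:\,d_j(r)\le x}\lambda_j\le C\min\{L,\sqrt{Lx}\}.$$
Integrating against $Hx^{-1-H}dx$ gives (6). ∎

Taking $\gamma=H$ in (4), we also obtain
$$\sum_j\sqrt{\delta_j}\,\varepsilon_j(r)\le C|\pi|^{1/2-H}L^H .\tag{8}$$

## 3. A reflection inequality

The next lemma extracts cancellation without any smoothness assumption.

**Lemma 6.** *Let $I_a=[s_a,s_a']$, $1\le a\le p$, be intervals in $[0,\infty)$, not necessarily distinct. Let $U\subset[0,\infty)$ be finite and contain $0$. For a path $x$, let*
$$\Phi_a(x)=F_a\big(x_{s_a},x_{s_a'};(x_r)_{r\in U}\big),$$
*where $F_a$ is Borel, has polynomial growth, and is antisymmetric in its first two arguments. Put $\varepsilon_a=\varepsilon\big(I_a,\,U\cup\bigcup_{b\ne a}I_b\big)$. Then*
$$\Big|E\prod_{a=1}^p\Phi_a(B)\Big|\le C\Big(\prod_{a=1}^p\varepsilon_a\Big)\,E\prod_{a=1}^p|\Phi_a(2B)|,$$
*where $C$ depends only on $H$, $p$ and the cardinality of $U$.*

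*Proof.* Fix a small $\eta\in(0,1)$, chosen below, and let $\mathcal A=\{a:\varepsilon_a\le\eta\}$. Let $Y=(Y_i)$ be an orthonormal basis of the span of
$$\beta_{I_a}\ (a\in\mathcal A),\qquad B_{s_b},\,B_{s_b'}\ (b\notin\mathcal A),\qquad B_r\ (r\in U).$$
The Gaussian vector $X=(Y,(\xi_{I_a})_{a\in\mathcal A})$ has dimension at most $2p+\#U$.

For $a\in\mathcal A$, the first two arguments of $F_a$ are $\beta_{I_a}\mp\frac12|I_a|^H\xi_{I_a}$. All other arguments are linear functions of $Y$. Hence
$$\prod_a\Phi_a(B)=\Psi(X),\qquad\prod_a\Phi_a(2B)=\Psi(2X),$$
for a function $\Psi$ that is odd in each coordinate indexed by $\mathcal A$.

By Lemma 4(ii) and (iii), for distinct $a,b\in\mathcal A$,
$$EY_i\xi_{I_a}=\varepsilon_a\mu_{ia},\qquad E\xi_{I_a}\xi_{I_b}=\varepsilon_a\varepsilon_b\mu'_{ab},\qquad|\mu_{ia}|,|\mu'_{ab}|\le C .$$
For $z\in[-\eta,\eta]^{\mathcal A}$, let $\Sigma(z)$ be the covariance matrix of $X$ with each $\varepsilon_a$ in these entries replaced by $z_a$. Then $\Sigma(0)=\mathrm{Id}$. Choose $\eta$, depending only on $H,p,\#U$, so that $\frac34\mathrm{Id}\le\Sigma(z)\le\frac43\mathrm{Id}$ for all such $z$.

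Let $\mathsf p_z$ be the centered Gaussian density with covariance $\Sigma(z)$, and let $\partial_{\mathcal A}=\prod_{a\in\mathcal A}\partial/\partial z_a$. Then
$$|\partial_{\mathcal A}\mathsf p_z(x)|\le C(1+|x|)^{2p}e^{-3|x|^2/8}\le Ce^{-|x|^2/6}.$$

For $\sigma\in\{\pm1\}^{\mathcal A}$, the vector $(Y,(\sigma_a\xi_{I_a}))$ has density $\mathsf p_{\sigma\varepsilon}$, where $\sigma\varepsilon=(\sigma_a\varepsilon_a)_{a\in\mathcal A}$. By oddness and the fundamental theorem of calculus,
$$
\begin{aligned}
E\Psi(X)&=2^{-\#\mathcal A}\int\Psi(x)\sum_\sigma\Big(\prod_{a\in\mathcal A}\sigma_a\Big)\mathsf p_{\sigma\varepsilon}(x)\,dx\\
&=2^{-\#\mathcal A}\int\Psi(x)\int_{\prod_{a\in\mathcal A}[-\varepsilon_a,\varepsilon_a]}\partial_{\mathcal A}\mathsf p_z(x)\,dz\,dx .
\end{aligned}
$$
Consequently,
$$|E\Psi(X)|\le C\Big(\prod_{a\in\mathcal A}\varepsilon_a\Big)\int|\Psi(x)|e^{-|x|^2/6}dx.$$
The covariance of $2X$ lies between $3\,\mathrm{Id}$ and $\frac{16}3\mathrm{Id}$, so its density is at least $ce^{-|x|^2/6}$. The last integral is therefore at most $CE|\Psi(2X)|$. Finally, the missing factors $\varepsilon_b$ with $b\notin\mathcal A$ all exceed $\eta$. ∎

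## 4. Proof of Theorem 3

We may assume $p=2m\ge4$. Put $f=g^{(2\ell)}$ and $L=t-s$. Since $p(1-H)/2>1$, equation (1) and Móricz's inequality reduce the theorem to
$$E\big(R^\pi_t(f)-R^\pi_s(f)\big)^p\le C\|f\|^pL^{p(1-H)/2}.\tag{9}$$
All sums below range over the partition intervals in $[s,t]$. Set
$$u_j=|F_f(2B_{t_{j-1}},2B_{t_j})|,\qquad Z=\sup_r\sum_ju_j\varepsilon_j(r),\qquad Q=\sum_{i,j}\omega_{ij}u_iu_j .$$

**Step 1: reduction to $Z$ and $Q$.** Expand the power in (9), order the indices as $j_1\le\dots\le j_p$, and apply Lemma 6 with $U=\{0\}$. Write $j_0=0$ and $J_0=\{0\}$. The set closest to $J_{j_a}$ is one of its neighbors in this ordering, so
$$\varepsilon_a\le\varepsilon_{j_a|j_{a-1}}+\varepsilon_{j_a|j_{a+1}},$$
with the second term absent for $a=p$.

Multiply out and drop the ordering. The left side of (9) is then bounded by a constant times a sum of at most $2^p$ expressions
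$$E\sum_{j_1,\dots,j_p}\ \prod_{a=1}^pu_{j_a}\,\varepsilon_{j_a|j_{\varphi(a)}},\qquad\varphi(a)\in\{a-1,a+1\}\cap\{0,\dots,p\}.$$

If a label $a\ge1$ is not the image under $\varphi$ of any remaining label, sum over $j_a$ and remove $a$. This costs a factor of at most $2Z$. When no further removal is possible, $\varphi$ permutes the remaining labels. A permutation that moves each label by one step is a product of disjoint transpositions, and each transposition contributes $Q$. By Young's inequality,
$$E\big(R^\pi_t(f)-R^\pi_s(f)\big)^p\le C\,(EZ^p+EQ^m).$$

**Step 2: the bound on $Z$.** Let $\gamma=(1-H)/2$, and put $\xi(x)=\xi_j$ for $x\in(t_{j-1},t_j]$. By (2), $u_j\le C\|f\|\delta_j^\gamma|\xi_j|^{q-1/2}$. By (7) and Hölder's inequality,
$$Z\le C\|f\|\sup_r\int_s^t|x-r|^{\gamma-1}|\xi(x)|^{q-1/2}dx\le C\|f\|L^{\gamma-1/p}\Big(\int_s^t|\xi(x)|^{p(q-1/2)}dx\Big)^{1/p}.$$
The singularity is integrable because $(1-\gamma)\frac p{p-1}\le\frac7{12}\cdot\frac43<1$. Hence $EZ^p\le C\|f\|^pL^{p\gamma}$.

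**Step 3: the bound on $Q$.** The inequality $2u_iu_j\le\sqrt{\delta_i\delta_j}\,(u_i^2/\delta_i+u_j^2/\delta_j)$ gives $Q\le\sum_j\lambda_ju_j^2/\delta_j$. We claim that for $j_1\le\dots\le j_m$, with $j_0=0$,
$$E\prod_{a=1}^m\frac{u_{j_a}^2}{\delta_{j_a}}\le C\|f\|^{2m}\prod_{a=1}^md_{j_a}(t_{j_{a-1}})^{-H}.\tag{10}$$

Call $a$ *far* if $\operatorname{dist}(J_{j_a},t_{j_{a-1}})\ge\delta_{j_a}$. If $a$ is not far, the second bound in (2) gives
$$u_{j_a}^2/\delta_{j_a}\le C\|f\|^2d_{j_a}(t_{j_{a-1}})^{-H}|\xi_{j_a}|^{2q-1}.$$
If $a$ is far, the first bound in (2) gives
$$u_{j_a}^2/\delta_{j_a}\le C|\xi_{j_a}|^{2q}\int_0^1f(2X_a)^2\,dw_a ,$$
where $X_a$ is the convex combination, with weight $w_a$, of the values of $B$ at the endpoints of $J_{j_a}$.

Fix the $w_a$. Let $X=(X_a)_{a\text{ far}}$, with covariance matrix $\Gamma$. The determinant of $\Gamma$ is the product of the successive conditional variances, so Lemma 4(i) gives
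$$\det\Gamma\ge c\prod_{a\text{ far}}d_{j_a}(t_{j_{a-1}})^{2H}.$$
Given $X=x$, each $\xi_j$ is Gaussian, with variance at most $1$ and mean at most $|\Gamma^{-1/2}x|$ in absolute value. The conditional expectation of the product of the powers of the $|\xi_{j_a}|$ is thus at most $C(1+|\Gamma^{-1/2}x|)^{2qm}$. Multiplied by the density of $X$, this is at most $C(\det\Gamma)^{-1/2}$, uniformly in $x$. Integrating $\prod_{a\text{ far}}f(2x_a)^2$ proves (10).

Now expand $(\sum_j\lambda_ju_j^2/\delta_j)^m$, use (10), and sum successively over $j_m,\dots,j_1$ by (6). This gives $EQ^m\le C\|f\|^{2m}L^{m(1-H)}$, and (9) follows. ∎

## 5. Proof of Theorem 1(a) and (b)

### 5.1. The variance

Put $c_{ij}=E\Delta_i\Delta_j$ and $\rho_{ij}=E\xi_i\xi_j$. We have $c_{ii}^q=\delta_i$, and $c_{ij}\le0$ for $i\ne j$. Increments over adjacent intervals of lengths $x,y$ have covariance
$$\tfrac12\big((x+y)^{2H}-x^{2H}-y^{2H}\big)\ge-\tfrac12x^{2H}.$$
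Therefore
$$\sum_{j<i}|c_{ij}|\le\tfrac12c_{ii},\qquad\sum_{j>i}|c_{ij}|\le\tfrac12c_{ii}.\tag{11}$$

Expand $x^q=\sum_ra_rh_r(x)$ in Hermite polynomials, where $r=1,3,\dots,q$ and $a_q=1$. Then
$$V^n_t=\sum_ra_r\sum_{t_j\le t}\sqrt{\delta_j}\,h_r(\xi_j),\qquad E\Delta_i^q\Delta_j^q=\sqrt{\delta_i\delta_j}\sum_ra_r^2\,r!\,\rho_{ij}^r .\tag{12}$$
By Lemma 4(ii), $|E\Delta_i^q\Delta_j^q|\le C\sqrt{\delta_i\delta_j}\,\omega_{ij}$. Thus (5) gives
$$E(V^n_t-V^n_s)^2\le C(t-s+|\pi_n|).$$
For a lower bound, keep only the chaos of order $q$ and use (11):
$$E(V^n_t-V^n_s)^2\ge q!\sum_{s<t_i,t_j\le t}c_{ij}^q\ge q!\,(1-2^{1-q})\sum_{s<t_i\le t}\delta_i .\tag{13}$$

Let $b$ be the last partition point not exceeding $s$. For intervals on opposite sides of $b$ we have $\omega_{ij}\le\varepsilon_i(b)\varepsilon_j(b)$. So (8) gives
$$|EV^n_s(V^n_t-V^n_s)|\le C|\pi_n|^{1-2H}t^{2H}\to0 .\tag{14}$$
Hence $v_n(t)-v_n(s)=E(V^n_t-V^n_s)^2+o(1)$. These bounds and a diagonal argument over rational times prove (a).

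### 5.2. The signed variation

Assume now that $v_n\to v$. By (14), $EV^n_sV^n_t\to v(s\wedge t)$. Also,
$$|EV^n_tB_s|\le C|\pi_n|^{1/2-H}\sum_{t_j\le t}|E\Delta_jB_s|\to0,$$
because $u\mapsto EB_uB_s$ has bounded variation on $[0,t]$.

By (11), $\sum_j|\rho_{ij}|\delta_j^H\le2\delta_i^H$. Schur's test shows that each matrix $P_a=(\rho_{ij}^a)_{t_i,t_j\le t}$, $a\ge1$, has operator norm at most $2$. Let $\Gamma=\operatorname{diag}(\sqrt{\delta_j})_{t_j\le t}$. For $1\le a<r$, the $a$-th contraction of the kernel of $\sum_{t_j\le t}\sqrt{\delta_j}\,h_r(\xi_j)$ has squared norm
$$\operatorname{tr}\big((\Gamma P_a\Gamma P_{r-a})^2\big)\le16\,\|\Gamma\|_{\rm op}^2\|\Gamma\|_{\rm HS}^2\le16\,|\pi_n|\,t\to0 .$$

Fix finitely many times. Every subsequence has a further subsequence along which the covariances of the individual chaos components converge. By the Peccati–Tudor theorem, the limit along it is Gaussian. We have already identified the limiting covariance of $(B,V^n)$, so
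$$(B,V^n)\to(B,M)\quad\text{in finite-dimensional distributions.}\tag{15}$$

### 5.3. Smooth weights

Let $f\in C_c^\infty$, and fix $t>0$ and $N\ge1$. Put $r_k=kt/N$, and let $r(j)=r_k$ when $r_k<t_j\le r_{k+1}$. Define
$$\Phi_j(x)=F_f(x_{t_{j-1}},x_{t_j})-k_\nu f(x_{r(j)})(x_{t_j}-x_{t_{j-1}})^q .$$
Then
$$\sum_{t_j\le t}\Phi_j(B)=R^n_t(f)-k_\nu\sum_{k<N}f(B_{r_k})(V^n_{r_{k+1}}-V^n_{r_k}).$$
Since $f$ is Lipschitz and $\int K=k_\nu$,
$$\|\Phi_j(2B)\|_2\le C_f\sqrt{\delta_j}\,(t/N+|\pi_n|)^H.$$

Put $e_i=\sum_{k<N}\varepsilon_i(r_k)$. Apply Lemma 6 to each pair $(i,j)$, with $U=\{0,r(i),r(j)\}$. This set has at most three points, so the constant does not depend on $N$. Using (5) and (8), we get
$$
\begin{aligned}
E\Big(\sum_j\Phi_j(B)\Big)^2&\le C_f(t/N+|\pi_n|)^{2H}\sum_{i,j}\sqrt{\delta_i\delta_j}\,(\varepsilon_{i|j}+e_i)(\varepsilon_{j|i}+e_j)\\
&\le C_f(t/N+|\pi_n|)^{2H}\big(t+N^2|\pi_n|^{1-2H}t^{2H}\big).
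\end{aligned}
$$
This tends to zero as $n\to\infty$ and then $N\to\infty$.

The sums $\sum_kf(B_{r_k})(M_{r_{k+1}}-M_{r_k})$ converge in $L^2$ to $\int_0^tf(B)\,dM$. By (15) and the approximation theorem for weak convergence [Bi, Theorem 3.2],
$$\big(B,V^n,(R^n(f_i))_{i\le m}\big)\to\Big(B,M,\Big(k_\nu\int_0^\cdot f_i(B)\,dM\Big)_{i\le m}\Big)\tag{16}$$
in finite-dimensional distributions, for $f_1,\dots,f_m\in C_c^\infty$.

### 5.4. General weights and tightness

Let $f\in L^2(\mathbb R)$. Theorem 3 gives $\|R^n_t(f)\|_2\le C\|f\|t^{(1-H)/2}$, uniformly in $n$. Since $v$ is Lipschitz and the density of $B_s$ is at most $s^{-H}$,
$$E\Big(\int_0^tf(B)\,dM\Big)^2\le C\int_0^tEf(B_s)^2ds\le C\|f\|^2t^{1-H}.$$
By density, (16) extends to $f_i\in L^2(\mathbb R)$.

Next apply Theorem 3 with $p=4$ on each window $[k\eta,(k+1)\eta]$. For $x>0$,
$$\limsup_nP\Big(\max_{k\le T/\eta}\ \sup_{k\eta\le t\le(k+1)\eta}|R^n_t(f)-R^n_{k\eta}(f)|>x\Big)\le\frac{C\|f\|^4}{x^4}\Big(1+\frac T\eta\Big)\eta^{2-2H}.$$
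The right side tends to zero with $\eta$. So $R^n(f)$ is tight in the Skorohod space, and all its limits are continuous.

Now let $f\in L^2_{\rm loc}$. On the event $\{\sup_{[0,T]}|B|\le N\}$, replacing $f$ by $f1_{[-N,N]}$ changes neither $R^n(f)$ nor the stochastic integral on $[0,T]$. The probability of this event tends to one as $N\to\infty$. Thus the integral is well defined, and both (16) and the tightness statement extend to $L^2_{\rm loc}$. This includes $V^n=R^n(1)/k_\nu$. Since each component is tight with continuous limits, (16) holds in $D_{\mathbb R^{m+2}}[0,\infty)$.

Finally, by (1) and the continuity of $B$,
$$S^n_t(g)-\int_0^{B_t}g(x)\,dx-R^n_t(g^{(2\ell)})\to0$$
almost surely, locally uniformly in $t$. This proves (b). ∎

## 6. Proof of Theorem 1(c)

Assume that $S^n_T(g)$ is tight. Define the mixed difference
$$D(a,a',b,b')=A_g(a,b)-A_g(a',b)-A_g(a,b')+A_g(a',b').$$
For $h>0$ and $y\in\mathbb R^3$, put $D_h(x,y)=D(x,x+hy_1,x+hy_2,x+hy_3)$. For $N\ge2$, let
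$$\mathcal K=[-N,N]\times[-1,1]^3,\qquad\Lambda_N(h)=h^{-2q}\int_{\mathcal K}\min\{1,D_h(x,y)^2\}\,dx\,dy .$$
Steps 1 and 2 prove
$$\liminf_{h\to0}\Lambda_N(h)<\infty\quad\text{for every }N.\tag{17}$$
Steps 3 and 4 deduce the regularity of $g$. Constants may now depend on $T$ and $N$.

### Step 1: resampling

Take $n$ with $|\pi_n|\le T/8$. The partition intervals contained in $[T/2,T]$ have total length at least $T/4$. Apply the finite Vitali covering lemma to their open concentric doubles. We obtain a subfamily $\mathcal J$ whose doubles are pairwise disjoint and whose lengths satisfy
$$\sum_{J\in\mathcal J}\delta_J\ge T/24 .$$

For $J=[s_J,t_J]\in\mathcal J$, put $h_J=\delta_J^H$ and
$$\psi_{J,1}=c_1h_J\,\tau_{s_J,\delta_J/2},\qquad\psi_{J,2}=c_1h_J\,\tau_{t_J,\delta_J/2},$$
where $c_1>0$ is a small constant. These functions $\psi_\alpha$, indexed by $\alpha\in\mathcal J\times\{1,2\}$, vanish at $0$. The sets $\{\psi_\alpha>0\}$ are pairwise disjoint, so for any $r,r'$ at most two of the differences $\psi_\alpha(r)-\psi_\alpha(r')$ are nonzero. Hence
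$$\Big[\sum x_\alpha\psi_\alpha\Big]^2\le2\sum x_\alpha^2[\psi_\alpha]^2\le Cc_1^2\sum x_\alpha^2 .$$
By (3) and duality, we can fix $c_1=c_1(H)$ so that $\sum_\alpha\langle X,\psi_\alpha\rangle^2\le EX^2$ for every finite combination $X$ of values of $B$. Thus the kernel
$$EB_sB_t-\sum_\alpha\psi_\alpha(s)\psi_\alpha(t)$$
is positive semidefinite.

Let $Y$ be a centered Gaussian process with this covariance. Let $Z_\alpha^+,Z_\alpha^-$ be independent standard normals, independent of $Y$. For every choice of signs $\sigma=(\sigma_\alpha)$, the process
$$B^\sigma=Y+\sum_\alpha Z_\alpha^{\sigma_\alpha}\psi_\alpha$$
has the finite-dimensional distributions of $B$. Let $S(\sigma)$ be the sum $S^n_T(g)$ computed from $B^\sigma$.

Each value of $B^\sigma$ depends on at most one sign. Hence, given $(Y,Z)$, the function $S(\sigma)$ is a multilinear polynomial of degree at most two.

A summand can depend on both $\sigma_{J,1}$ and $\sigma_{J,2}$ only if its interval contains the midpoint of $J$, and that interval must be $J$ itself. The coefficient of $\sigma_{J,1}\sigma_{J,2}$ is therefore $D_J/4$, where
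$$D_J=D(a_J^+,a_J^-,b_J^+,b_J^-),$$
$$a_J^\pm=Y_{s_J}+c_1h_JZ_{J,1}^\pm,\qquad b_J^\pm=Y_{t_J}+c_1h_JZ_{J,2}^\pm .$$

Take the signs independent, uniform, and independent of $(Y,Z)$. Orthogonality gives $E_\sigma S^2\ge\frac1{16}\sum_JD_J^2$. The Bonami and Paley–Zygmund inequalities give $P_\sigma(S^2\ge\frac12E_\sigma S^2)\ge1/324$. Consequently,
$$P\Big(\sum_JD_J^2\ge32x^2\Big)\le324\,P(|S^n_T(g)|\ge x).$$
So the random variables $\sum_JD_J^2$ form a tight sequence.

### Step 2: a second moment argument

Put
$$\Theta_J=\Big(a_J^+,\ \frac{a_J^--a_J^+}{h_J},\ \frac{b_J^+-a_J^+}{h_J},\ \frac{b_J^--a_J^+}{h_J}\Big),$$
so that $D_J=D_{h_J}(\Theta_J)$. The four coordinates have variances $s_J^{2H}$, $2c_1^2$, $1$ and $1$. Each of the last three contains its own independent noise of variance $c_1^2$. So the covariance matrix has bounded trace, and its determinant is bounded below. The density of $\Theta_J$ is therefore at most $C$ everywhere and at least $c$ on $\mathcal K$.

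For $I\ne J$, the pair $(a_I^+,a_J^+)$ has the law of $(B_{s_I},B_{s_J})$. Condition successively on these two coordinates and then on the other six, each of which has its own noise. Lemma 4(i) gives
$$\det\operatorname{Cov}(\Theta_I,\Theta_J)\ge c|s_I-s_J|^{2H}.$$
Thus the joint density is at most $C|s_I-s_J|^{-H}$. Because the doubles are disjoint, $|x-x'|\le3|s_I-s_J|$ for $x\in I$ and $x'\in J$. Hence
$$\sum_{I\ne J}\delta_I\delta_J|s_I-s_J|^{-H}\le C\iint_{[0,T]^2}|x-x'|^{-H}dx\,dx'\le C .$$

Suppose that (17) fails for some $N$, and fix $\theta\ge1$. For large $n$ we have $\Lambda_N(h_J)\ge\theta$ for all $J\in\mathcal J$. The function
$$\phi_J=\frac{\theta}{\Lambda_N(h_J)}\min\{1,D_{h_J}^2\}\,1_{\mathcal K}$$
takes values in $[0,1]$ and has Lebesgue integral $\theta h_J^{2q}=\theta\delta_J$. Put $\Xi=\sum_J\phi_J(\Theta_J)$, so that $\Xi\le\sum_JD_J^2$. The density bounds give
$$E\Xi\ge c\theta,\qquad E\Xi^2\le C\theta+C\theta^2\le C\theta^2 .$$
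By Paley–Zygmund, $P(\sum_JD_J^2\ge c\theta/2)\ge c'$ for all large $n$. The constants $c,c'$ do not depend on $\theta$. Since $\theta$ is arbitrary, this contradicts Step 1 and proves (17).

### Step 3: locally bounded integrands

Suppose $g$ is locally bounded. Then $|D_h|\le Ch\le1$ on $\mathcal K$ for small $h$, so the truncation in $\Lambda_N$ has no effect.

For $\varphi\in C_c^\infty(-N,N)$, the function $\tilde g(z)=\int\varphi(x)g(x+z)\,dx$ is smooth, and
$$\int\varphi(x)A_g(x+a,x+b)\,dx=A_{\tilde g}(a,b).$$
The mixed difference of $\int_a^b\tilde g$ is zero. Applying (1) to $\tilde g$ gives, uniformly for $y\in[-1,1]^3$,
$$h^{-q}\int\varphi(x)D_h(x,y)\,dx\longrightarrow k_\nu\,\Pi(y)\int\varphi^{(2\ell)}g\qquad(h\to0),$$
where
$$\Pi(y)=y_2^q-(y_2-y_1)^q-y_3^q+(y_3-y_1)^q .$$
This polynomial is nonzero, since $\Pi(1,1,-1)=2-2^q$.

By Cauchy–Schwarz, the left side has $L^2([-1,1]^3)$ norm at most $\|\varphi\|\Lambda_N(h)^{1/2}$. So (17) implies $|\int\varphi^{(2\ell)}g|\le C\|\varphi\|$, with $C$ independent of $\varphi$. The distribution $g^{(2\ell)}$ therefore belongs to $L^2(-N,N)$ for every $N$, and $g\in W^{2\ell,2}_{\rm loc}$.

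### Step 4: arbitrary Borel integrands for the trapezoidal rule

Here $q=3$. The quantity $\Lambda_N$ is unchanged when $g$ is modified on a null set. By Step 3, it is enough to show that (17) makes $g$ locally essentially bounded.

For $b\ne b'$, a direct calculation gives
$$2D(a,a',b,b')=(b-b')\big(g(a)-L(a)\big),\qquad L(a)=g(a')+\frac{g(b)-g(b')}{b-b'}(a-a').\tag{18}$$
Let $h\to0$ along a sequence with $\Lambda_N(h)\le C$. Consider the $O(1/h)$ intervals $I_k=[kh/2,kh/2+h]$ contained in $[-N,N]$. For small $h$ they cover $[-N+1,N-1]$. Define $e_k>0$ by
$$e_k^2=h^6+h^{-4}\int_{I_k^4}\min\{1,D^2\}.$$
The intervals have bounded overlap, so a change of variables gives $\sum e_k^2\le Ch^5$. By Cauchy–Schwarz, $\sum e_k\le Ch^2$.

The triples $(a',b,b')\in I_k^3$ with $|b-b'|\ge h/2$ have relative measure $1/4$. One of them therefore satisfies $h^{-1}\int_{I_k}\min\{1,D^2\}\,da\le4e_k^2$. Let $L_k$ be the corresponding affine function in (18). Markov's inequality gives
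$$\big|\{a\in I_k:|g(a)-L_k(a)|>z\}\big|\le\frac{64e_k^2}{hz^2},\qquad0<z\le4/h .\tag{19}$$

With $z=32e_k/h$, the exceptional set has measure at most $h/16$. The overlap $I_k\cap I_{k+1}$ has length $h/2$. It thus contains two points, at least $h/4$ apart, at which $|L_k-L_{k+1}|\le32(e_k+e_{k+1})/h$. Since the functions are affine,
$$\sup_{[-N,N]}|L_k-L_{k+1}|\le C(e_k+e_{k+1})/h^2 .$$
Summing over $k$ shows that, on $[-N,N]$, all the $L_k$ lie within $C$ of a single affine function $L^h$. By (19) with $z=1$, we have $|g-L^h|\le C$ on $[-N+1,N-1]$ outside a set of measure $Ch^4$.

Because $g$ is finite, it is bounded on some fixed subset of $[-1,1]$ of measure at least $3/2$. For small $h$, the function $L^h$ is therefore bounded, uniformly in $h$, on a subset of $[-1,1]$ of measure at least $1$. Being affine, it is uniformly bounded on $[-N,N]$.

Thus $|g|\le C$ on $[-N+1,N-1]$ outside a set of measure $Ch^4$. Letting $h\to0$ proves local essential boundedness and completes the proof of Theorem 1. ∎

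## 7. Dependence on the partitions

**Proof of Corollary 2.** Sufficiency is Theorem 1(b).

Conversely, suppose $(B,S^n(g))$ converges in law. By Theorem 1(c), $g\in W^{2\ell,2}_{\rm loc}$. By hypothesis, $f=g^{(2\ell)}$ is nonzero on a set of positive measure.

Let $v$ and $\tilde v$ be subsequential limits of $(v_n)$. By Theorem 1(b), they produce the same law of $(B,\mathcal S(g))$, and hence the same conditional variances given $B$. So, almost surely,
$$\int_0^tf(B_s)^2v'(s)\,ds=\int_0^tf(B_s)^2\tilde v'(s)\,ds\quad\text{for all }t .$$
Since $P(f(B_s)\ne0)>0$ for every $s>0$, Fubini's theorem gives $v'=\tilde v'$ almost everywhere. Thus $v=\tilde v$, and Theorem 1(a) shows that $(v_n)$ converges. ∎

**Uniform partitions.** For $t_j=j/n$ we have $\rho_{ij}=\rho(i-j)$, where
$$\rho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big).$$
This sequence is absolutely summable, with sum zero. By (12),
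$$v_n(t)\to t\sum_ra_r^2\,r!\sum_{k\in\mathbb Z}\rho(k)^r .$$
For $H=1/6$ the limit is $\kappa^2t$, where
$$\kappa^2=6\sum_k\rho(k)^3\le6\big(1+2\rho(1)^3\big)<5.4 .$$
This is the constant of [NRS].

**Partitions with a different limit.** Let $H=1/6$, and let $\pi_n$ consist of the points $k/n$ and $(k+\frac1{27})/n$ for $k\ge0$. By (12),
$$v_n(t)=9\sum_{i,j}c_{ij}c_{ii}c_{jj}+6\sum_{i,j}c_{ij}^3 ,$$
with sums over $t_i,t_j\le t$. By (11) and the negativity of the off-diagonal entries, the first sum is at least $\sum_{i<j}|c_{ij}|(c_{ii}-c_{jj})^2$.

The numbers $n^{1/3}c_{ii}$ alternate between $x=1/3$ and $y=(26/27)^{1/3}>0.98$. Also $n^{1/3}|c_{i,i+1}|=(x+y-1)/2$. Keeping only adjacent pairs in the first sum, and using (13) for the second, gives
$$\liminf_n\frac{v_n(t)}t\ge9(x+y-1)(y-x)^2+\frac92>5.6>\kappa^2 .$$

So the law of the weak Stratonovich integral depends on the partitions. If these partitions are interlaced with the uniform ones, then $(B,S^n(g))$ fails to converge in law even for $g(x)=x^2$. The condition on $v_n$ in Corollary 2 is therefore not automatic.
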